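\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}{\Large \bf Existence of the fractal measures defined by
fractional Riemann sums}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.15in}
Sets of fractional dimension serve as models of irregular structures and of
intermittent time evolution~\cite{Man}, and one would like to integrate over
them by means of Riemann sums. Kolwankar and Gangal~\cite{KG} obtained such
sums from the Riemann--Liouville integral. They gave the resulting measure for
the middle-third Cantor set and applied it to diffusion in fractal time, but
did not examine when the sums converge. Parvate and Gangal~\cite{PG} replaced
the limit by a lower limit over all partitions, and showed that for compact
sets this is a multiple of the Hausdorff measure. Our purpose is to decide when
the limit itself exists. For partitions into $N$ equal cells we evaluate the
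sums for an arbitrary subset of $[0,1]$ and almost all $N$, with an error of the
optimal square-root size. This yields a necessary and sufficient condition for
convergence along almost all $N$. For self-similar sets we settle convergence
along all $N$.

We begin with the definition. Let $0<\alpha<1$ and let $A\subset[0,1]$ be
nonempty. The fractional measure of~\cite{KG} is
\begin{equation}
{\cal F}^\alpha(A)=\lim_{N\to\infty}\sum_{i=0}^{N-1}F_A^i\,
\frac{(x_{i+1}-x_i)^\alpha}{\Gamma(1+\alpha)},\label{def}
\end{equation}
where $0=x_0<\dots<x_N=1$, and the flag $F_A^i$ equals 1 if the cell
$[x_i,x_{i+1}]$ meets $A$ and 0 otherwise. Let $K$ be the closure of $A$. Let
$l_1\ge l_2\ge\dots$ be the lengths of its gaps, that is, of the bounded
components of $\mathbb R\setminus K$. With $|\cdot|$ denoting Lebesgue measure,
put
\begin{equation}
V(t)=t\,\big|K+[0,1/t]\big|=1+t|K|+\sum_j\min(1,tl_j).\label{V}
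\end{equation}
Then $V(t)$ is nondecreasing, $V(t)/t$ is nonincreasing, and $V(t)\le t+1$.
Also $V(t)\to\infty$ exactly when $A$ is infinite. The set $K$ is Minkowski
measurable of dimension $\alpha$ if $V(t)\sim ct^\alpha$ with $0<c<\infty$, and
its Minkowski content is then $2^{1-\alpha}c$. Let $B(t,y)$ count the cells
$[(i+y)/t,(i+y+1)/t]$, $i\in\mathbb Z$, that meet $A$. These cells lie in
$K+[-1/t,1/t]$ and cover $K$, so
\begin{equation}
V(t)/2\le B(t,y)\le 2V(t).\label{triv}
\end{equation}

The partitions in (\ref{def}) have to be specified, because the limit over all
partitions of vanishing mesh is never positive and finite. Indeed, if $|K|>0$
the sums tend to infinity. If $\sum l_j^\alpha=\infty$, choose finitely many
short gaps $(a,b)$ with $\sum(b-a)^\alpha$ large, and use the intervals
$[a-\eta,(a+b)/2]$ as cells. They meet $A$ and are disjoint for small $\eta>0$,
so the upper limit is infinite. In the remaining case $V(t)=o(t^\alpha)$ by
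dominated convergence, and by (\ref{triv}) the sums over equal cells tend to
zero. From now on we take $x_i=i/N$. The sum in (\ref{def}) becomes
\[
\sigma_N^\alpha(A)=\frac{B(N)}{N^\alpha\,\Gamma(1+\alpha)},
\]
where $B(N)$ is the number of flagged cells. It differs from $B(N,0)$ by at
most 2.

Much is known about $V$~\cite{LP,Fal,Gat,KW}, and about optimal covering and
packing numbers~\cite{Lal,PR}. The general theory of counting functions
in~\cite{PR} requires monotonicity in the mesh and invariance under isometries,
and a count on a fixed grid has neither property. For such a count and a general
set we know of no earlier comparison with $V$ beyond constant factors, as in
(\ref{triv}). Our main estimate is the following. We write $X\ll Y$ for
$X=O(Y)$, $e(x)=e^{2\pi ix}$, and $L(v)=\sqrt{\ln v/\ln\ln v}$.

\medskip\noindent{\bf Theorem 1.} {\it For every nonempty $A\subset[0,1]$ and
every positive integer $M$ with $v=V(M)\ge16$,
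\begin{align}
\frac1M\sum_{N\le M}|B(N)-V(N)|&\ll v^{1/2}(\ln v)^{5/2},\label{m1}\\
\frac1M\sum_{N\le M}|B(N)-V(N)|^2&\le v\exp\big((2+o(1))L(v)\big).\label{m2}
\end{align}
The implied constant is absolute, and $o(1)\to0$ as $v\to\infty$, uniformly in
$A$ and $M$.}

\medskip
Averaging over integer dilations of a finite set goes back to Alon and
Peres~\cite{AP}, who used it to find a dilation of small discrepancy. Here the
finite set changes with $N$, and the dilations are limited by its spacing. The
weights in the last step of the proof are modelled on those of
Soundararajan~\cite{Sou}; see also Hilberdink~\cite{Hil}.

\medskip\noindent{\it Proof. Step 1: exponential sums.}
Put $U=\lfloor v\rfloor-1$. Let $(a_j,b_j)$, $1\le j\le J$, be the gaps of length
at least $1/M$, in decreasing order of length. Then $J\le U\le M$. For
$0<t\le M$ the gaps of length at least $1/t$ are those with $j\le h$, for some
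$h\le J$. They cut $K$ into $h+1$ blocks.

Let a block have convex hull $[u,u']$. The cell with index $i$ can meet it only
if $i+y\in[tu-1,tu']$. If $i+y\in(tu-1,tu')$, the interior of the cell meets the
block, and hence $A$, because the gaps inside the block are shorter than $1/t$.
These open intervals are disjoint for different blocks, and their total length
is $V(t)$. Thus $B(t,y)$ lies between the number of points of $\mathbb Z+y$ in
the open intervals and the corresponding sum for the closed ones.

With $\psi(x)=\{x\}-\frac12$, an interval $[x,x']$ contains
$x'-x-\psi(x')-\psi(-x)$ integers. An open interval is treated by shrinking it
slightly. Therefore
\[
|B(t,y)-V(t)|\le O(1)+\sup_z\Big|\sum_{j\le h}\psi(z+ta_j)\Big|
+\sup_z\Big|\sum_{j\le h}\psi(z-tb_j)\Big|.
\]
The Koksma and Erd\H os--Tur\'an inequalities~\cite{KN} give, for any real
numbers $\theta_j$,
\[
\Big|\sum_{j\le h}\psi(\theta_j)\Big|\ll\frac hU+\sum_{k\le U}\frac1k
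\Big|\sum_{j\le h}e(k\theta_j)\Big|.
\]
To remove the dependence on $h$, write $\{1,\dots,h\}$ as a union of index
intervals $(n2^\nu,(n+1)2^\nu]$, at most one of each size. For each size
$2^\nu\le U$, and for $(z_j)$ equal to $(a_j)$ or $(b_j)$, define
\[
Q(\xi)=\sum_I\Big|\sum_{j\in I}e(\xi z_j)\Big|^2,
\]
where $I$ runs over the index intervals of that size in $\{1,\dots,J\}$. There
are $O(\ln U)$ such functions, and for $0<t\le M$ and all $y$,
\begin{equation}
|B(t,y)-V(t)|\ll D(t):=1+\sum_Q\sum_{k\le U}\frac{Q(kt)^{1/2}}k.\label{D}
\end{equation}
Each $Q$ is even and $Q(0)\le U^2$. The points $z_j$ are $1/M$-separated modulo
1, so the large sieve inequality~\cite{Mon} gives
$\sum_{n=1}^X|\sum_{j\in I}c_je(nz_j)|^2\le(X+M)\sum_{j\in I}|c_j|^2$.
Taking $c_j=e(\theta z_j)$, and then also integrating over $-1\le\theta\le0$, we
obtain for integers $X\ge1$
\begin{equation}
\sum_{n=1}^XQ(n)\le(X+M)U,\qquad\int_0^XQ(\xi)\,d\xi\le(X+M)U.\label{LS}
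\end{equation}

{\it Step 2: the first moment.} Let $Y\le U$ be a power of 2, and let $\Delta(n)$
count the divisors of $n$ in $[Y,2Y)$. Then
\[
\sum_{n\le2YM}\Delta(n)^2\le\frac{2M}Y\sum_{k,k'<2Y}\gcd(k,k')
\le\frac{2M}Y\sum_{q<2Y}q\Big(\frac{2Y}q\Big)^2\ll YM\ln 2Y.
\]
By the Cauchy--Schwarz inequality and (\ref{LS}),
\[
\frac1M\sum_{N\le M}\sum_{Y\le k<2Y}\frac{Q(kN)^{1/2}}k
\le\frac1{YM}\sum_{n\le2YM}\Delta(n)Q(n)^{1/2}\ll(U\ln U)^{1/2}.
\]
Summing over $Y$ and $Q$ proves (\ref{m1}).

{\it Step 3: shortening the average.} Put $R(k)=M^{-1}\sum_{N\le M}Q(kN)$. By
(\ref{D}) and Minkowski's inequality, (\ref{m2}) follows once we show for each
$Q$ that
\begin{equation}
\Big(\sum_{k\le U}\frac{R(k)^{1/2}}k\Big)^2\le U\exp\big((2+o(1))L(U)\big).
\label{goal}
\end{equation}
Since $M$ may be arbitrarily large compared with $U$, we first pass to an
average of length $U$. Let $Y=M/U\ge1$. We claim that for every positive integer
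$m\le Y$,
\begin{equation}
R(k)\ll U+\frac1U\sum_{N\le U}Q(kmN).\label{short}
\end{equation}
Expanding the squares gives $Q(kN)=\sum_\theta e(N\theta)$, where $\theta$ runs
over a finite list with repetitions. The function
$w(x)=(\sin(\pi x/2)/(\pi x/2))^2$ is at least $4/\pi^2$ on $[0,1]$, and has
Fourier transform $2\max(0,1-2|\xi|)$. As $Q\ge0$, Poisson summation gives
\[
R(k)\ll\frac1M\sum_{N\in\mathbb Z}w(N/M)Q(kN)
\le2\,\#\{\theta:\|\theta\|\le1/(2M)\},
\]
where $\|\cdot\|$ is the distance to the nearest integer. For these $\theta$ we
have $\|m\theta\|\le1/(2U)$. The Fej\'er kernel
$U^{-1}\sum_{|N|<U}(1-|N|/U)e(Nm\theta)$ is at least $4/\pi^2$ for these $\theta$
and is nonnegative for all others. Summing it over $\theta$ gives
$R(k)\ll U^{-1}\sum_{|N|<U}Q(kmN)$, which implies (\ref{short}).

We now average over $m$. By the fundamental lemma of the sieve~\cite{HR}, there
is an absolute constant $s$ such that, for $Y\ge z^s$ and $z\ge2$, there are
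$\gg Y/\ln z$ integers up to $Y$ with no prime factor $\le z$. If $Y\ge U^{2s}$,
let ${\cal P}$ be this set of integers with $z=U^2$. Otherwise let ${\cal P}$
consist of 1 and the primes up to $Y$. In both cases $\#{\cal P}\gg Y/\ln U$.

An integer has $O(\ln U)$ representations as $mn$ with $m\in{\cal P}$ and
$n\le U^2$. In the first case the representation is unique. In the second the
integer is at most $U^{2s+2}$ and so has $O(\ln U)$ prime factors. Hence by
(\ref{LS}) the function $\tilde Q(n)=(\#{\cal P})^{-1}\sum_{m\in{\cal P}}Q(mn)$
satisfies, for $U\le X\le U^2$,
\[
\sum_{n\le X}\tilde Q(n)\ll\frac{\ln^2U}Y(XY+M)U\ll XU\ln^2U.
\]
A dyadic summation gives
\begin{equation}
\sum_{n\le U^2}\frac{\tilde Q(n)}{\max(n,U)}\ll U\ln^3U.\label{Qt}
\end{equation}
By (\ref{short}) it is enough to prove (\ref{goal}) with $R(k)$ replaced by
$\tilde R(k)=U^{-1}\sum_{N\le U}\tilde Q(kN)$.

{\it Step 4: multiplicative weights.} Let $g$ be completely multiplicative with
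$1<g(p)<p$ for primes $p\le U$. Put $G(n)=\sum_{q|n}1/g(q)$ and
$G^*=\max_{N\le U}G(N)$. Note that $G(kN)\le G(k)G(N)$. By the Cauchy--Schwarz
inequality,
\[
\Big(\sum_{k\le U}\frac{\tilde R(k)^{1/2}}k\Big)^2\le
\sum_{k\le U}\frac{g(k)G(k)}k\ \cdot\sum_{k,N\le U}
\frac{\tilde Q(kN)}{kU\,g(k)G(k)}.
\]
Since $g(k)G(k)=\sum_{q|k}g(q)$, the first factor is at most $(1+\ln U)\Pi$,
where $\Pi=\prod_{p\le U}(1-g(p)/p)^{-1}$. In the second factor put $n=kN$, and
use $kU\ge\max(n,U)$ and $1/G(k)\le G^*/G(n)$. The sum of $1/g(k)$ over $k|n$
cancels $G(n)$, so by (\ref{Qt}) this factor is $\ll G^*U\ln^3U$.

Let $\lambda=\sqrt{\ln U\ln\ln U}$ and $P=\ln U/(\ln\ln U)^2$. Choose
$g(p)=\sqrt p$ for $p\le P$, and $g(p)=1+\lambda/\ln p$ for $p>P$. We have
$\sqrt P=o(L(U))$, and $g(p)/p=o(1)$ uniformly for $p>P$. Using
$\sum_{p>P}1/(p\ln p)\sim1/\ln P$ we get
\[
\ln\Pi\le O(\sqrt P+\ln\ln U)+(1+o(1))\frac\lambda{\ln P}=(1+o(1))L(U).
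\]
For $N\le U$,
\[
\ln G(N)\le\sum_{p|N}\ln\frac{g(p)}{g(p)-1}
\le O(\sqrt P)+\sum_{p|N}\frac{\ln p}\lambda\le(1+o(1))L(U).
\]
Powers of $\ln U$ are absorbed by the $o(1)$, and (\ref{goal}) follows.
\hfill$\square$

\medskip
The exponent $1/2$ in (\ref{m1}) is optimal in every dimension. The exponential
factor in (\ref{m2}) is also necessary, apart from the value of the constant 2.

\medskip\noindent{\bf Theorem 2.} {\it (a) For each $0<\alpha<1$ there is a
Minkowski measurable set of dimension $\alpha$ for which the left side of
(\ref{m1}) is $\gg v^{1/2}$ for infinitely many $M$.

(b) There is a countably infinite compact set for which the left side of
(\ref{m2}) is at least $v\exp\big((2\sqrt{\ln2}-o(1))L(v)\big)$ along a sequence
$M\to\infty$.}

\medskip\noindent{\it Proof.} (a) Let $u_j=j^{1-1/\alpha}$ and
$\delta_j=u_j-u_{j+1}\sim(1/\alpha-1)j^{-1/\alpha}$. Let the $\omega_j$ be
independent and uniform on $[\frac14,\frac12]$. Take $K$ to consist of 0, the
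points $u_j$, and the pairs
\[
u_{j+1}+\omega_j\delta_j,\qquad u_{j+1}+(\omega_j+\tfrac1{32})\delta_j.
\]
By (\ref{V}), $V(t)-1$ is a sum of independent terms in $[0,3]$. Its mean is
asymptotic to $ct^\alpha$ for some $c>0$, so its variance is $O(t^\alpha)$.
Chebyshev's inequality and the Borel--Cantelli lemma along $t=n^{2/\alpha}$,
together with monotonicity, give $V(t)\sim ct^\alpha$ almost surely.

Fix a large $N$, and condition on all $\omega_j$ except those with
$8\le N\delta_j\le16$. The number of these is of order $N^\alpha$. Each
corresponding pair is at distance at least $2/N$ from the rest of $K$, so moving
it does not change $V(N)$. Almost surely it meets two cells or one, according as
a grid point separates its points or not. In units of $1/N$ its width lies in
$[\frac14,\frac12]$, and its position is uniform on an interval of length at
least 2. The probability of separation therefore lies in $[\frac16,\frac23]$.

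By the Berry--Esseen theorem there is $c'>0$ such that, for all large $N$, we
have $|B(N)-V(N)|\ge c'N^{\alpha/2}$ with probability at least $3/4$. For large
even $M$, Markov's inequality shows that with probability at least $1/2$ this
holds for at least half of the $N$ in $(M/2,M]$. By Fatou's lemma, with
probability at least $1/2$ that happens for infinitely many $M$.

(b) We first construct finite sets ${\cal Q}$ of integers such that
$\Sigma=\sum_{q\in{\cal Q}}q\to\infty$ and
\begin{equation}
\sum_{q,q'\in{\cal Q}}\gcd(q,q')\ge
\Sigma\exp\big((2\sqrt{\ln2}-o(1))L(\Sigma)\big).\label{gcd}
\end{equation}
We adapt the resonator of~\cite{Sou} to a constraint on $\sum q$ instead of
$\max q$. Fix $\beta>1$, put $\kappa=\ln(2-1/\beta)$, and let $T\to\infty$. For
primes $T<p\le T^\beta$ define
\[
\rho(p)=\frac{\sqrt{T\ln T}}{\sqrt p\,\ln(p^2/T)},
\]
and extend $\rho$ multiplicatively to the squarefree products $q$ of these
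primes. Uniformly in $p$ we have $\rho(p)\to0$, $\rho(p)\sqrt p\to\infty$ and
$\ln(p/\rho(p)^2)\sim\ln(p^2/T)$. By the prime number theorem,
\[
\sum_p\frac1{p\ln(p^2/T)}\sim\frac1{\ln T}\int_1^\beta\frac{du}{u(2u-1)}
=\frac\kappa{\ln T}.
\]
Consequently
\[
\sum_p\frac{\rho(p)}{\sqrt p}\sim\kappa\sqrt{\frac T{\ln T}},\qquad
\sum_p\rho(p)^2\ln\frac p{\rho(p)^2}\sim\kappa T,\qquad
\sum_p\rho(p)^2=o(T).
\]
Thus $Z=\sum_q\rho(q)^2=e^{o(T)}$, and
\[
\Phi=\sum_{q,q'}\rho(q)\rho(q')\frac{\gcd(q,q')}{\sqrt{qq'}}
=\prod_p\Big(1+\rho(p)^2+\frac{2\rho(p)}{\sqrt p}\Big)
\]
satisfies $\ln(\Phi/Z)\sim2\kappa\sqrt{T/\ln T}$.

Regard the terms of $\Phi$, divided by $\Phi$, as a probability distribution on
pairs $(q,q')$. The events $p|q$ are then independent, with probabilities
$(1+o(1))\rho(p)^2$. So $\ln(q/\rho(q)^2)$ has mean $(\kappa+o(1))T$ and variance
$O(T\ln T)$. By Chebyshev's inequality there is $X=e^{(\kappa+o(1))T}$ such that
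the pairs with $q/\rho(q)^2\le X$ and $q'/\rho(q')^2\le X$ contribute at least
$\Phi/2$.

Divide these $q$ into $O(T^2)$ dyadic classes $Y\le q<2Y$,
$\rho_0\le\rho(q)<2\rho_0$. The part of $\Phi$ coming from any set of $q$ is the
mean square over $N$ of $\sum_{q|N}\rho(q)\sqrt q$, with $q$ restricted to that
set. By the triangle inequality some class ${\cal Q}$ contributes
$\gg T^{-4}\Phi$. Since $\rho_0^2\,\#{\cal Q}\le Z$, we obtain
\[
\sum_{q,q'\in{\cal Q}}\gcd(q,q')\gg T^{-4}\,\frac\Phi Z\,\Sigma,\qquad
\Sigma\le\frac{2YZ}{\rho_0^2}\le8XZ.
\]
The first inequality excludes the class $\{1\}$, so every $q\in{\cal Q}$ exceeds
$T$. The second gives $L(\Sigma)\le(1+o(1))\sqrt{\kappa T/\ln T}$. This proves
(\ref{gcd}) with $\kappa$ in place of $\ln2$, and we let $\beta\to\infty$
slowly.

Each $q\in{\cal Q}$ has $\omega(q)=O(T/\ln T)$ prime factors, all larger than
$T$, so $\varphi(q)\sim q$. The number of reduced fractions in $(0,\epsilon)$
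with denominator $q$ is $\epsilon\varphi(q)+O(2^{\omega(q)})$. For fixed
$\epsilon\in(0,1]$ and large $T$ this is at least $\epsilon q/3$.

Now proceed inductively, starting from $\epsilon_1=1$ and $E_0=\emptyset$.
Choose a set ${\cal Q}_n$ as above, with sum $\Sigma_n$. Form $E_n$ by adding to
$E_{n-1}$ the reduced fractions in $(0,\epsilon_n)$ with denominators in
${\cal Q}_n$. Take $T$ so large that $\#E_n+2\le2\Sigma_n$ and
$n\ln(2/\epsilon_n)\le L(\Sigma_n)$. Choose $M_n$ so that $M_n/2$ is a multiple
of every $q\in{\cal Q}_n$, and so that the points of $\{0\}\cup E_n$ are more
than $4/M_n$ apart. Put $\epsilon_{n+1}=1/M_n$.

Let $K=\{0\}\cup\bigcup_nE_n$. For $M_n/2<N\le M_n$ we have
$V(N)\le\#E_n+2$. A point of $E_n$ meets two cells when it is a grid point and
one cell otherwise. Hence
\[
B(N)-V(N)\ge\frac{\epsilon_n}3\sum_{q\in{\cal Q}_n,\ q|N}q\ -\ 1.
\]
The mean square of the last sum over this range of $N$ is the left side of
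(\ref{gcd}). Since $V(M_n)\le2\Sigma_n$, this proves (b).\hfill$\square$

\medskip
We return to the measure (\ref{def}). The phrase ``almost all $N$'' will mean
all $N$ outside a set of natural density zero.

\medskip\noindent{\bf Theorem 3.} {\it If $A\subset[0,1]$ is infinite, then for
almost all $N$
\begin{equation}
|B(N)-V(N)|\le V(N)^{1/2}\ln^3V(N).\label{aa}
\end{equation}
Moreover, for $0<\alpha<1$ and $0<c<\infty$ the following are equivalent:

(i) $\sigma_N^\alpha(A)\to c/\Gamma(1+\alpha)$ along a set of integers of density
one;

(ii) $V(t)\sim ct^\alpha$;

(iii) $|K|=0$ and $j\,l_j^\alpha\to(1-\alpha)c$.}

\medskip\noindent{\it Proof.} For $M/2<N\le M$ we have $V(N)\ge V(M)/2$. By
(\ref{m1}) and Markov's inequality, the proportion of these $N$ that violate
(\ref{aa}) is $O((\ln V(M))^{-1/2})$, which tends to zero. In particular
$B(N)\sim V(N)$ for almost all $N$, so (ii) implies (i).

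If (i) holds, then $V(N)\sim cN^\alpha$ along a set of density one. Consecutive
elements of that set have ratio tending to 1, and $V$ is monotone, so (ii)
follows. The equivalence of (ii) and (iii) is the theorem of Lapidus and
Pomerance~\cite{LP}.\hfill$\square$

\medskip
Thus, on equal cells, a positive finite value of ${\cal F}^\alpha(A)$ is always
$2^{\alpha-1}/\Gamma(1+\alpha)$ times the Minkowski content. It can be read off
from the gap lengths, whatever their arrangement.

As an example take the middle-third Cantor set $C$, with $d=\ln2/\ln3$. For
$3^k\le t\le3^{k+1}$, equation (\ref{V}) gives $V(t)=2^k(1+t/3^k)$. Writing
$N=3^ks$ with $1\le s<3$, we find that for almost all $N$
\begin{equation}
\sigma_N^d(C)=\frac{(1+s)\,s^{-d}}{\Gamma(1+d)}+O(N^{-d/2}\ln^3N).\label{cantor}
\end{equation}
The numerator oscillates between $d^{-d}(1-d)^{d-1}\approx1.93$ and 2, so the
sums have no limit. The value $1/\Gamma(1+d)$ stated in~\cite{KG} is the lower
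limit over all partitions~\cite{PG}. Exceptional $N$ do occur in (\ref{aa}): for
$k\ge1$ one has $B(3^k)=5\cdot2^{k-1}-2$, whereas $V(3^k)=2^{k+1}$.

Next let $A=K$ be the attractor of finitely many (at least two) similarities,
with ratios $r_i$, which satisfy the open set condition. Suppose that its
dimension $d$, given by $\sum r_i^d=1$, is less than 1. Let $\mu$ be the
self-similar probability measure with weights $r_i^d$. It is standard that $\mu$
has no atoms and that $V(t)$ is of order $t^d$. The system is called nonlattice
if the numbers $\ln r_i$ generate a dense subgroup of $\mathbb R$, and lattice
otherwise. The set $K$ is Minkowski measurable in the nonlattice
case~\cite{Gat}, and is not in the lattice case~\cite{KW}.

\medskip\noindent{\bf Theorem 4.} {\it The limit
${\cal F}^d(K)=\lim\sigma_N^d(K)$ over all integers $N$ exists if and only if
the system is nonlattice. In that case $B(t,y)\sim V(t)$ uniformly in $y$. For
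every continuous $f$ and any points $x_i^*\in[x_i,x_{i+1}]$,
\begin{equation}
\sum_{i=0}^{N-1}f(x_i^*)F_K^i\,\frac{N^{-d}}{\Gamma(1+d)}\longrightarrow
{\cal F}^d(K)\int f\,d\mu,\label{int}
\end{equation}
and $\sigma_N^d(K\cap[0,x])\to{\cal F}^d(K)\,\mu[0,x]$ uniformly in $x$.}

\medskip
We shall use the renewal theorem to turn an average over scales into a statement
about every scale. Li and Sahlsten~\cite{LS} used this device for Fourier
transforms of self-similar measures.

\medskip\noindent{\it Proof.} By (\ref{triv}) any limit is positive and finite.
In the lattice case a limit would therefore contradict Theorem 3 and~\cite{KW}.

In the nonlattice case $V(t)\sim ct^d$. Fix a large integer $M$, and let $U$ and
$D$ be as in (\ref{D}). For a word $w$ in the indices $i$, let $K_w$ be the
corresponding copy of $K$ and $r_w$ its ratio. For $t>M$, consider the words at
which $s_w=r_wt$ first becomes at most $M$. Their copies cover $K$, and
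\[
r_{\min}M<s_w\le M,\qquad\sum_ws_w^d=t^d.
\]
The number of cells meeting $K_w$ is $B(s_w,y_w)$ for some $y_w$.

Let $n(I)$ count the copies that meet an interval $I$. A cell $[u,u+1/t]$ is
contained in $[x,x+2/t]$ whenever $u-1/t\le x\le u$. Hence
\begin{align*}
0\le\sum_wB(s_w,y_w)-B(t,y)&=\sum_{\text{cells }I}(n(I)-1)_+\\
&\le t\int\big(n([x,x+2/t])-1\big)_+dx\\
&=2\Big(\sum_wV(s_w/2)-V(t/2)\Big).
\end{align*}
Since $V(s)\sim cs^d$, both this quantity and $|\sum_wV(s_w)-V(t)|$ are at most
$\epsilon_Mt^d$, where $\epsilon_M\to0$ as $M\to\infty$. Applying (\ref{D}) to
each copy gives
\[
t^{-d}\sup_y|B(t,y)-V(t)|\ll\epsilon_M+\sum_wr_w^d\,D(s_w)s_w^{-d}.
\]

The last sum is an expectation for the random walk whose steps equal
$\ln(1/r_i)$ with probabilities $r_i^d$. The overshoot of this walk over the
level $\ln(t/M)$ is $\ln(M/s_w)$. By the nonlattice renewal theorem~\cite{Fel},
the overshoot converges in law as $t\to\infty$. Its limit has a density on
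$[0,\ln(1/r_{\min})]$ bounded by the reciprocal of the mean step. As $D$ is
continuous, the sum has a limit, and this limit is
$\ll M^{-1-d}\int_0^MD(s)\,ds$, with a constant depending only on $K$.

By (\ref{LS}) we have $\int_0^MQ(ks)\,ds\le2MU$ for every $k$. The
Cauchy--Schwarz inequality then gives $\int_0^MD(s)\,ds\ll MU^{1/2}\ln^2U$.
Since $U\ll M^d$,
\[
\limsup_{t\to\infty}\ t^{-d}\sup_y|B(t,y)-V(t)|\ll\epsilon_M+M^{-d/2}\ln^2M.
\]
Letting $M\to\infty$ proves that $B(t,y)\sim ct^d$ uniformly in $y$.

It follows that any fixed copy $K_w$ meets $(cr_w^d+o(1))N^d$ cells. For $f\ge0$
the upper limit of the left side of (\ref{int}) is therefore at most
${\cal F}^d(K)\sum_wr_w^d\max_{K_w}f$, where $w$ runs over the words of any fixed
length. As the length grows, this bound tends to ${\cal F}^d(K)\int f\,d\mu$.
Applying the same bound to $\max f-f$ gives (\ref{int}). The last assertion
follows from this weak convergence, because $\mu$ has no atoms.\hfill$\square$

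\medskip
If the convex hull of $K$ is $[0,1]$ and its first-level images are disjoint,
with gaps $\gamma_j$ between them, the known Minkowski content~\cite{Fal} gives
in the nonlattice case
\[
{\cal F}^d(K)=\frac{\sum_j\gamma_j^d}
{\Gamma(1+d)\,d(1-d)\sum_ir_i^d\ln(1/r_i)}.
\]
The maps $x/2$ and $(x+2)/3$, with the single gap $1/6$, are an example.

These results apply to the local fractional differential equation
$\mathbb D^\alpha f=1_A$ of~\cite{KG,KG4}. We understand this equation through
the recursion
\[
f(x_{i+1})=f(x_i)+\tau F_A^i,\qquad f(0)=0,\qquad
\tau=\frac{N^{-\alpha}}{\Gamma(1+\alpha)},
\]
and make no claim about pointwise local fractional derivatives. The recursion
gives $f(x_i)=\sigma_N^\alpha(A\cap[0,x_i])+O(\tau)$. For a nonlattice set $K$
and $\alpha=d$, it converges uniformly to the staircase
${\cal F}^d(K)\,\mu[0,x]$. For the Cantor set it diverges at $x=1$, by
(\ref{cantor}).

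Similarly, the explicit difference scheme for the diffusion equation
$\mathbb D_t^\alpha W=\frac12 1_A(t)\,\partial_x^2W$ is a random walk. It starts
at 0, jumps by $\pm\sqrt\tau$ in each flagged time cell, and rests in the other
cells. Its variance at time $t$ is $\sigma_N^\alpha(A\cap[0,t])+O(\tau)$. For a
nonlattice set, Theorem 4 and the central limit theorem show that its law
converges, whenever $\mu[0,t]>0$, to the density
\[
W(x,t)=\frac1{\sqrt{2\pi S(t)}}\exp\Big(-\frac{x^2}{2S(t)}\Big),\qquad
S(t)={\cal F}^d(K)\,\mu[0,t].
\]
This has the form proposed in~\cite{KG}. For the Cantor set there is no limiting
law at $t=1$, since the variance is bounded and oscillates.

We have evaluated the fractional Riemann sums of an arbitrary subset of $[0,1]$
with a square-root error, and have characterized the sets on which they define a
positive finite measure along almost all $N$. Among self-similar sets they
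converge along all $N$ precisely in the nonlattice case. We have not determined
the best constant in (\ref{m2}), which lies between $2\sqrt{\ln2}\approx1.665$
and 2.

\end{document}
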